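\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newenvironment{proofsketch}{\noindent\textit{Proof Sketch.}}{\hfill$\square$\medskip}

\newcommand{\OS}{\mathrm{OS}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\diff}{\mathrm{d}}

\title{Optimal flexibility allocation in random bipartite matching markets:\\ a dichotomy and a single threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform can divide a flexibility budget in any proportion between the two sides of a sparse random matching market. We characterize the optimal division in the model of Freund, Martin and Zhao~\cite{FMZ}. For all connection rates and all budgets in their model, the asymptotic matching rate is maximized by placing the whole budget on one side or by dividing it equally, and by no other split. This dichotomy was previously supported only by computation. We then show that a single threshold separates the two cases. When all connection rates are scaled by a common factor, the one-sided allocation is optimal below a critical scale and the equal split is optimal above it. The threshold is finite exactly when regular agents can match each other and the budget is less than full. We also settle the large-premium regime left open by Ameen, Sentenac and Yu~\cite{ASY}, compute the threshold in the limit of small budgets, and show that the optimal design need not be monotone in the budget. The proofs start from the matching rate formula of~\cite{ASY} and use no computer assistance.
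\end{abstract}

\tableofcontents

\section{Introduction}

A matching platform can pay drivers to accept more kinds of trips, or pay riders to accept more kinds of pickups. Both levers create compatible pairs, and both draw on the same budget. The platform therefore faces an optimization problem: \emph{among all ways of dividing a flexibility budget between supply and demand, which one produces the most matches?}

We work in the model introduced in~\cite{FMZ}. A bipartite graph $G_n$ has $n$ supply nodes and $n$ demand nodes. Independently of one another, supply nodes are \emph{flexible} with probability $p$ and demand nodes with probability $q$. The other nodes are \emph{regular}. Given the types, edges are independent, and a supply node of type $i$ is joined to a demand node of type $j$ with probability $C_{ij}/n$, where type $1$ is regular, type $2$ is flexible, and
\[
 \mathbf C=\begin{bmatrix}2\alpha&\alpha+\alpha_f\\ \alpha+\alpha_f&2\alpha_f\end{bmatrix},
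 \qquad \alpha_f>\alpha\ge0 .
\]
(When $\alpha_f=\alpha$ the allocation has no effect.) With $M_\star(G_n)$ the size of a maximum matching, the objective is
\[
 \eta(p,q)\triangleq\lim_{n\to\infty}\frac{\E[M_\star(G_n)]}{n}.
\]
The platform maximizes $\eta(p,q)$ over $p,q\ge0$ with $p+q=B$, for a given budget $B\in(0,1]$. All these allocations produce the same expected number of edges, and $\eta(p,q)=\eta(q,p)$.

Earlier work has concentrated on the \emph{one-sided allocation} $(B,0)$, which we identify with $(0,B)$, and the \emph{two-sided allocation} $(B/2,B/2)$. We write $\eta_\OS$ and $\eta_\TS$ for their matching rates. The first avoids wasting edges between flexible nodes, and the second avoids leaving the regular nodes of one side without help. In~\cite{FMZ} these two losses are called cannibalization and asymmetry.

Two questions have remained open. The first is whether these are the only candidates, since a compromise between two losses might well beat both extremes. Freund, Martin and Zhao prove that it does not for a surrogate objective that counts non-isolated nodes. Their computations suggest the same for $\eta$, for which they describe a complete characterization as out of reach. The second question is which candidate wins. Ameen, Sentenac and Yu~\cite{ASY} found an exact variational formula for $\eta$. Their dominance theorems cover the case $B=1$ and most of the limit $\alpha_f\to\infty$, and they explore the remaining parameters numerically.

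\paragraph{Contributions.}
Our first contribution answers the first question for all parameters. As the allocation moves from two-sided to one-sided, the matching rate first falls and then rises, with either phase possibly absent. Hence no intermediate split is optimal, even locally.

Our second contribution describes the boundary between the two regimes. Fix $B$ and the ratio $\alpha/\alpha_f$, and make the market thicker by scaling $\mathbf C$. We prove that the optimal allocation changes at most once, from one-sided to two-sided, and that it does change unless $\alpha=0$ or $B=1$. We complement this with results for large premiums and for small budgets.

\paragraph{Organization.}
Section~\ref{sec:results} states the results and Section~\ref{sec:related} discusses related work. Section~\ref{sec:split} proves the dichotomy, and Section~\ref{sec:regimes} proves the theorems on dominance regimes. The appendices contain a table of notation and the proofs of supporting statements.

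\subsection{Main Results}\label{sec:results}

\subsubsection{The optimal split}

\begin{theorem}[Dichotomy]\label{thm:valley}
Let $\alpha_f>\alpha\ge0$ and $B\in(0,1]$. There is $s^\dagger\in[0,B/2]$ such that
\[
 s\longmapsto \eta(B/2+s,\,B/2-s)
\]
is strictly decreasing on $[0,s^\dagger]$ and strictly increasing on $[s^\dagger,B/2]$. In particular, if $p+q=B$ and $p\notin\{0,B/2,B\}$, then
\[
 \eta(p,q)<\max\{\eta_\OS,\eta_\TS\}.
\]
\end{theorem}

\begin{proofsketch}
We write the unmatched fraction as a maximum over two variables, one for each side of the market. We then study the \emph{worst} split, because this turns the problem into a joint maximization in which the split can be eliminated explicitly. The result is a symmetric function of two variables. The main step shows that each of its critical points off the diagonal is a strict local maximum. An index count then leaves only one local maximum up to symmetry, so the matching rate has only one local minimum on $[0,B/2]$.
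\end{proofsketch}

\begin{remark}
The analogous dichotomy in~\cite[Theorem~1]{FMZ} concerns the smaller of the two sides' fractions of non-isolated nodes. That quantity has a closed form and is only an upper bound on $\eta$. The dominance theorems of~\cite{ASY} compare $\eta_\OS$ with $\eta_\TS$ and do not consider other splits. Theorem~\ref{thm:valley} turns every such comparison into a statement of global optimality.
\end{remark}

\subsubsection{Dominance regimes}

We use the parameters
\[
 \delta\triangleq\alpha_f-\alpha>0,\qquad r\triangleq\frac{2\alpha}{\alpha_f-\alpha}\ge0,
 \qquad\text{so that}\qquad
 \mathbf C=\delta\begin{bmatrix}r&r+1\\ r+1&r+2\end{bmatrix}.
\]
Thus $r$ fixes the shape of $\mathbf C$, and $\delta$ measures the thickness of the market. Below, ``optimal'' always means optimal among all splits of the budget.

\begin{theorem}[Single threshold]\label{thm:threshold}
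Let $B\in(0,1]$ and $r\ge0$.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item If $r=0$ or $B=1$, the one-sided allocation is uniquely optimal for every $\delta>0$.
\item If $r>0$ and $B<1$, there is $\delta_c(r,B)\in(0,\infty)$ such that the one-sided allocation is uniquely optimal for $\delta<\delta_c$, and the two-sided allocation is uniquely optimal for $\delta>\delta_c$. At $\delta=\delta_c$, exactly these two allocations are optimal.
\end{enumerate}
\end{theorem}

\begin{remark}
The inequality $\eta_\OS>\eta_\TS$ for $B=1$ is~\cite[Theorem~2]{ASY}, and we use it in part~(i). For $\alpha=0$, it was proved for $B=1$ in~\cite[Theorem~2]{FMZ} and for sufficiently large $\alpha_f$ in~\cite[Theorem~3]{ASY}. Part~(i) removes both restrictions. Part~(ii) says that the region of the $(\alpha,\alpha_f)$ plane in which the one-sided allocation is optimal is star-shaped about the origin.
\end{remark}

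The next theorem holds $\alpha$ fixed and lets the premium grow.

\begin{theorem}[Large premium]\label{thm:premium}
For every $B\in(0,1)$ and $\alpha>0$, the two-sided allocation is uniquely optimal for all sufficiently large $\alpha_f$.
\end{theorem}

\begin{remark}
In this limit,~\cite[Theorems~4 and~5]{ASY} prove $\eta_\TS>\eta_\OS$ when $B\ge2-2e/3$, and when $\alpha$ is small or large. They leave the remaining range open.
\end{remark}

For small budgets the threshold is explicit. The function
\[
 \varrho(t)\triangleq\frac1t\bigg[1-\Big(1-\frac{t}{e^t-1}\Big)^2\bigg]
\]
is a decreasing bijection of $(0,\infty)$, because $t/(e^t-1)$ decreases from $1$ to $0$.

\begin{theorem}[Small budgets]\label{thm:small}
\leavevmode
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item For $r>0$ and $t_r\triangleq\varrho^{-1}(r)$, we have $\lim_{B\downarrow0}\delta_c(r,B)=t_re^{rt_r}$.
\item There exist $\alpha_f>\alpha>0$ and $0<B_1<B_2<1$ such that the unique optimal allocation is one-sided at budget $B_1$, two-sided at budget $B_2$, and one-sided at budget $1$.
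\end{enumerate}
\end{theorem}

\begin{remark}
The simulations of~\cite{ASY} suggest that the one-sided region grows with $B$. Part~(ii) shows that this can fail at small budgets, so the regimes cannot be described by one threshold in $B$. We do not determine whether the regime changes only once when $\alpha_f$ varies at fixed $\alpha$.
\end{remark}

\subsection{Related Literature}\label{sec:related}

\paragraph{Flexibility design.}
The study of where to place limited flexibility goes back to the chaining principle of~\cite{JG}, in which a planner selects individual edges. The allocation of random flexibility across two market sides was introduced in~\cite{FMZ} and developed in~\cite{ASY}, and these are the papers closest to ours. Allocation within one side of a spatial market is studied in~\cite{ASYspatial,AY}.

\paragraph{Matchings on random graphs.}
The matching rate of sparse Erd\H{o}s--R\'enyi graphs was found in~\cite{KS}, and that of locally tree-like graphs in~\cite{BLS}. For block models,~\cite{BCSS} identify cases in which the Karp--Sipser algorithm is asymptotically optimal and show that it is not so in general. The formula of~\cite{ASY} builds on~\cite{BLS}, and it is our only substantial probabilistic input.

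\paragraph{Loewner matrices and index arguments.}
The Hessian in our main step contains a matrix of divided differences. Its positivity rests on the classical link between such matrices and Cauchy transforms of positive measures~\cite{Loewner}. The choice of variables behind Lemma~\ref{lem:loewner} was guided by the treatment of entropy as a function of elementary symmetric polynomials in~\cite{JM}. Deducing uniqueness from a count of indices is a standard use of the Poincar\'e--Hopf theorem~\cite{Milnor}.

\section{Analysis for the optimal split}\label{sec:split}

\paragraph{Notation.}
Put $b\triangleq B/2$. For $u>0$, let
\begin{gather*}
 h(u)\triangleq u(1-\ln u),\qquad \theta(u)\triangleq1-e^{-u},\qquad m(u)\triangleq\frac1{e^u-1}=(\ln\theta)'(u),\\
 \ell_p(u)\triangleq\ln\big(1-p\,\theta(u)\big),\qquad
 \pi_p(u)\triangleq-\ell_p'(u)=\frac{pe^{-u}}{1-p\,\theta(u)} ,
\end{gather*}
and set $h(0)=0$. Then $-u\le\ell_p(u)\le0$, $0\le\pi_p\le p$, and $\ell_p''=\pi_p(1-\pi_p)\ge0$. For a point $(a,c)\in(0,\infty)^2$, we write
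\[
 S=a+c,\quad d=c-a,\quad t=S/2,\quad z=d/2,\quad x=e^{-a},\quad y=e^{-c},\quad \theta_a=\theta(a),\quad\theta_c=\theta(c).
\]

The following restatement of~\cite[Theorem~1]{ASY} is derived in Appendix~\ref{app:formula}.

\begin{proposition}\label{prop:formula}
We have $\delta\,(2-\eta(p,q))=J(p,q)\triangleq\max_{a,c>0}\Psi(a,c;p,q)$, where
\[
 \Psi(a,c;p,q)\triangleq h(a)+h(c)+(a+c)\ln\delta-rac+a\,\ell_p(c)+c\,\ell_q(a).
\]
\end{proposition}

A larger $J$ thus means a worse allocation. Subscripts $\OS$ and $\TS$ refer to $(p,q)=(B,0)$ and $(b,b)$, and other subscripts on $\Psi$ denote partial derivatives. We record two basic facts. First,
\begin{equation}\label{eq:grad}
 \Psi_a=\ln\frac\delta a-rc+\ell_p(c)-c\,\pi_q(a)\in\Big[\ln\frac\delta a-(r+2)c,\ \ln\frac\delta a\Big],
\end{equation}
and symmetrically for $\Psi_c$. Hence there is a square $\cQ=[\varepsilon,2\delta]^2$, independent of $(p,q)$, that contains all maximizers and critical points of $\Psi$ in its interior, and on whose boundary $\nabla\Psi$ points strictly inward.

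Second, if $p\ge q$ and $p+q\le1$, then
\begin{equation}\label{eq:swap}
 \Psi(a,c;p,q)\ge\Psi(c,a;p,q)\qquad\text{for }a<c.
\end{equation}
Indeed, with $f=\ell_p-\ell_q$, the difference is $ac\,[f(c)/c-f(a)/a]$. Here $f(0)=0$ and $f''=(\pi_p-\pi_q)(1-\pi_p-\pi_q)\ge0$. The inequality is strict for the one-sided allocation when $B<1$.

\paragraph{Proof strategy.}
Section~\ref{sec:valley} eliminates the split and deduces Theorem~\ref{thm:valley} from two second-order statements, one for interior splits and one for the one-sided allocation. These are proved in Sections~\ref{sec:interior} and~\ref{sec:boundary}. Supporting lemmas are proved in Appendix~\ref{app:split}.

\subsection{Proof of Theorem~\ref{thm:valley}}\label{sec:valley}

Define the symmetric function
\[
 V(a,c)\triangleq\max_{0\le p\le B}\Psi(a,c;p,B-p).
\]
With $q=B-p$, the objective is strictly concave in $p$ on the larger interval where $p\theta_c<1$ and $q\theta_a<1$. Its derivative in $p$ is
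\begin{equation}\label{eq:dp}
 \frac{c\,\theta_a}{1-q\theta_a}-\frac{a\,\theta_c}{1-p\theta_c}.
\end{equation}
Let
\[
 N\triangleq\theta_a+\theta_c-B\theta_a\theta_c=(1-B)(2-x-y)+B(1-xy).
\]
Since $\theta_a(1-p\theta_c)+\theta_c(1-q\theta_a)=N$, the maximizer $p^*=B-q^*$ on the larger interval is given by
\begin{equation}\label{eq:pstar}
 1-p^*\theta_c=\frac{aN}{S\theta_a},\qquad 1-q^*\theta_a=\frac{cN}{S\theta_c},
\end{equation}
and the maximum value there is
\begin{equation}\label{eq:K}
 K(a,c)\triangleq S\Big(1+\ln\delta+\ln\frac NS\Big)-rac-a\ln\theta_a-c\ln\theta_c .
\end{equation}

The function $u(1/\theta(u)-b)=\frac u2\coth\frac u2+(\frac12-b)u$ is increasing. So for $a\le c$ the derivative~\eqref{eq:dp} is nonnegative at $p=b$, and $p^*\ge b$, with equality on the diagonal. Therefore, on $\{a\le c\}$, the maximum defining $V$ is attained at
\[
 \widehat p\triangleq\min\{p^*,B\}\in[b,B].
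\]
On this set $V=K$ where $p^*\le B$, and $V=\Psi_\OS$ where $p^*\ge B$. Everywhere $V\le K$. By the envelope theorem, $V$ is continuously differentiable, and its gradient agrees with $\nabla K$ and $\nabla\Psi_\OS$ on the respective sets.

\begin{proposition}\label{prop:interior}
If $a<c$, $p^*(a,c)\le B$ and $\nabla K(a,c)=0$, then $\nabla^2K(a,c)$ is negative definite.
\end{proposition}

\begin{proposition}\label{prop:boundary}
If $a<c$ and $\nabla\Psi_\OS(a,c)=0$, then $\nabla^2\Psi_\OS(a,c)$ is negative definite.
\end{proposition}

\paragraph{Step 1: critical points off the diagonal.}
Consider a critical point of $V$ with $a<c$. If $p^*\le B$, it is a strict local maximum of $K$, and hence of $V\le K$. If $p^*>B$, then $V=\Psi_\OS$ nearby, so it is again a strict local maximum. It is also an isolated critical point. Otherwise it would be a limit of other critical points that all satisfy $p^*\le B$ or all satisfy $p^*\ge B$. This would contradict the nondegeneracy in Proposition~\ref{prop:interior} or~\ref{prop:boundary}, respectively.

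\paragraph{Step 2: the diagonal.}
The point $(t,t)$ is critical for $V$ exactly when
\begin{equation}\label{eq:diag}
 \ln\delta=\ln t+rt-\ell_b(t)+t\,\pi_b(t).
\end{equation}
As $\pi_b(t)\le e^{-t}$, the right side has derivative at least $1/t-te^{-t}>0$. It runs from $-\infty$ to $\infty$. So there is exactly one diagonal critical point $\zeta_0$.

Near $\zeta_0$ the function $V=K$ is analytic, and $\partial_S^2K<0$ in the coordinates $(S,d)$. By the Morse lemma with a parameter, $K=f(d)-u^2$ in local coordinates $(u,d)$. Here $f(d)$ is the local maximum of $K$ over $S$, which is even and analytic. By Step~1, $f$ is not constant. So either $\zeta_0$ is an isolated local maximum, of index $1$, or it is an isolated saddle, of index $-1$.

\paragraph{Step 3: counting.}
All critical points of $V$ are isolated and lie in $\cQ$, so there are finitely many. Let $n_0$ be the number with $a<c$. In the plane, an isolated critical point that is a local maximum has index $1$~\cite{Amann}. Since $\nabla V$ points inward on $\partial\cQ$, the indices sum to $1$:
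\[
 \operatorname{ind}(\zeta_0)+2n_0=1 .
\]
Either $n_0=0$ and $\zeta_0$ is a local maximum, or $n_0=1$ and $\zeta_0$ is a saddle. In both cases $V$ has exactly one local maximizer $\zeta^\dagger$ in $\{a\le c\}$.

\paragraph{Step 4: back to allocations.}
Let $s$ be any local maximizer of the continuous function $j(s)\triangleq J(b+s,b-s)$ on $[0,b]$. By~\eqref{eq:swap}, the maximum defining $j(s)$ is attained at a point with $a\le c$. For all $s'\in[0,b]$ near $s$ and all $(a',c')$,
\[
 \Psi(a',c';b+s',b-s')\le j(s')\le j(s)=\Psi(a,c;b+s,b-s).
\]
Taking $(a',c')=(a,c)$ and using concavity in the split gives $b+s=\widehat p(a,c)$. Since $\widehat p$ is continuous, the same display gives $V(a',c')\le V(a,c)$ at all nearby points with $a'\le c'$. By symmetry, $(a,c)$ is a local maximizer of $V$. So $(a,c)=\zeta^\dagger$, and $s$ equals $s^\dagger\triangleq\widehat p(\zeta^\dagger)-b$.

Thus $s^\dagger$ is the only local maximizer of $j$. If $s_1<s_2\le s^\dagger$ and $j(s_1)\ge j(s_2)$, then $j$ attains its maximum over $[0,s_2]$ at a point below $s_2$, which would be another local maximizer. Hence $j$ is strictly increasing on $[0,s^\dagger]$. In the same way it is strictly decreasing on $[s^\dagger,b]$. Since $\eta=2-J/\delta$, the theorem follows.\qed

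\subsection{Proof of Proposition~\ref{prop:interior}}\label{sec:interior}

Fix a direction $(X,Y)\ne(0,0)$, and let $M(X,Y)$ be minus the second derivative of $K$ in that direction. Define
\begin{gather*}
 \sigma\triangleq X+Y,\qquad \tau\triangleq xX+yY,\qquad
 \beta\triangleq\frac{(1-B)S}{N}\ge0,\qquad \nu\triangleq\frac{BSxy}{N}\ge0,\\
 L\triangleq(1-\nu)\sigma-\beta\tau,\qquad
 F_\gamma(u)\triangleq\ln\theta(u)+u\,m(u)-\gamma e^{-u}\quad(\gamma\in\mathbb R).
\end{gather*}
Along the direction $(X,Y)$ we have $N'=(1-B)\tau+Bxy\sigma$ and $N''=-(1-B)(xX^2+yY^2)-Bxy\sigma^2$. Also
\[
 \Big(S\ln\frac NS\Big)''=\frac SN\,N''-\frac1S\Big(\sigma-\frac{SN'}{N}\Big)^2,
\]
and $F_0$ is the derivative of $u\ln\theta(u)$. So~\eqref{eq:K} gives, at every point $(a,c)$,
\begin{equation}\label{eq:M}
 M=F_\beta'(a)X^2+2rXY+F_\beta'(c)Y^2+\nu\sigma^2+\frac{L^2}{S}.
\end{equation}

For a function $F$, write $F[a,c]\triangleq(F(c)-F(a))/d$ and define its \emph{Loewner form}
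\[
 \cL_F\triangleq F'(a)X^2+2F[a,c]XY+F'(c)Y^2 ,
\]
which is linear in $F$. The Loewner form of $-e^{-u}$ is $\cE\triangleq xX^2+2\bar xXY+yY^2$, where $\bar x\triangleq(x-y)/d$ satisfies $y<\bar x<(x+y)/2$. The equation $\partial_aK=\partial_cK$ reads $r=F_\beta[a,c]$. Hence, at our critical point,
\begin{equation}\label{eq:M2}
 M=\cL_{F_\beta}+\nu\sigma^2+L^2/S,\qquad F_\beta[a,c]=r\ge0 .
\end{equation}
By~\eqref{eq:pstar}, the assumption $p^*\le B$ gives $\nu+\beta x=Sx(1-B\theta_c)/N\le ax/\theta_a<1$. Consequently
\begin{equation}\label{eq:feasible}
 \beta\le a/\theta_a,\qquad\text{and the coefficients of $X$ and $Y$ in $L$ are positive.}
\end{equation}

The form $\cL_{F_\beta}$ need not be positive. The next two lemmas bound its pieces from below by negative multiples of $\sigma^2$. The third compares these multiples with the amount $g$ that the other terms of~\eqref{eq:M2} will supply. Put
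\[
 k\triangleq e^{-t},\qquad w\triangleq\frac{\sinh z}{z},\qquad
 \Gamma\triangleq\frac{k(1-k)(w+1)}{2(2+k)},\qquad
 g\triangleq\begin{cases}1-S/4,&S\le2,\\ 1/S,&S\ge2.\end{cases}
\]

\begin{lemma}\label{lem:loewner}
Let $F=F_\gamma-\kappa\ln\theta$ with $\gamma\in\mathbb R$ and $\kappa\in[0,1]$, and suppose $F(a)=F(c)$. Then $\cL_F+F(c)\sigma^2$ is positive definite, $F'(a)>0$, and $F'(a)+F'(c)>0$. If $\gamma\ge0$, then also $F(c)\le k/w$.
\end{lemma}

\begin{lemma}\label{lem:log}
If $XY\le0$, then $\cL_{\ln\theta}\ge-\Gamma\sigma^2$.
\end{lemma}

\begin{lemma}\label{lem:scalar}
For all $0<a<c$, we have $k/w+\Gamma<g$ and $F_0(c)<g$.
\end{lemma}

Up to an overall sign, every direction falls under one of three cases.

\paragraph{Case 1: $X\le0\le\sigma$.}
Here $XY\le0$, so $\sigma\tau=xX^2+(x+y)XY+yY^2\le\cE$. Also $\sigma\tau=y\sigma^2+(x-y)\sigma X\le y\sigma^2$. Thus, for any $\widetilde\beta\in[0,\beta]$,
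\[
 \sigma L\ge(1-\nu)\sigma^2-\widetilde\beta\,\cE-(\beta-\widetilde\beta)y\sigma^2 .
\]
Let $\mu\triangleq\min\{1,2/S\}$, so that $g=\mu-\mu^2S/4$. We have $L^2/S\ge\mu\sigma L-\mu^2S\sigma^2/4$ and $\nu+\mu(1-\nu)\ge\mu$. Substituting in~\eqref{eq:M2},
\begin{equation}\label{eq:master}
 M\ge\cL_{F_\gamma}+\big(g-\mu(\beta-\widetilde\beta)y\big)\sigma^2,
 \qquad\text{where }\gamma\triangleq\beta-\mu\widetilde\beta,\quad F_\gamma[a,c]=r-\mu\widetilde\beta\bar x .
\end{equation}

\emph{Subcase 1a: $r\le\mu\beta\bar x$.} Choose $\widetilde\beta=r/(\mu\bar x)\in[0,\beta]$, so that $F_\gamma(a)=F_\gamma(c)$. Apply Lemma~\ref{lem:loewner} with $\kappa=0$, and note that $F_\gamma(c)=F_0(c)-\gamma y$. With Lemma~\ref{lem:scalar}, this gives
\[
 M>\big(g-F_0(c)+(1-\mu)\beta y\big)\sigma^2\ge0 .
\]

\emph{Subcase 1b: $r>\mu\beta\bar x$.} Choose $\widetilde\beta=\beta$, so that $\gamma=(1-\mu)\beta\ge0$ and $F_\gamma[a,c]>0$. We claim that $(F_\gamma-\ln\theta)[a,c]\le0$, that is,
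\begin{equation}\label{eq:claim}
 \gamma(x-y)\le a\,m(a)-c\,m(c).
\end{equation}
If $S\le2$, then $\gamma=0$, and~\eqref{eq:claim} holds because $u\,m(u)$ is decreasing. Let $S>2$. From $u/\theta(u)=u+u\,m(u)$ we get $c/\theta_c-a/\theta_a\le d$, and so
\[
 a\,m(a)-c\,m(c)=\frac{a}{\theta_a}(x-y)-y\Big(\frac c{\theta_c}-\frac a{\theta_a}\Big)\ge\frac a{\theta_a}(x-y)-yd .
\]
Since $a/\theta_a\ge\max\{a,1\}$, we also have
\[
 \frac a{\theta_a}(x-y)=\frac a{\theta_a}\,y(e^d-1)\ge\frac{a}{\theta_a}\,yd\Big(1+\frac d2\Big)\ge yd\Big(a+\frac d2\Big)=\frac{S}{2}\,yd .
\]
Together these give $a\,m(a)-c\,m(c)\ge(1-2/S)(a/\theta_a)(x-y)$, and~\eqref{eq:claim} follows from~\eqref{eq:feasible}.

Hence there is $\kappa\in(0,1]$ for which $F=F_\gamma-\kappa\ln\theta$ satisfies $F(a)=F(c)$. By~\eqref{eq:master} and Lemmas~\ref{lem:loewner}--\ref{lem:scalar},
\[
 M\ge\cL_F+\kappa\cL_{\ln\theta}+g\sigma^2>(g-k/w-\Gamma)\sigma^2\ge0 .
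\]

\paragraph{Case 2: $\sigma<0<Y$.}
Let $\gamma=\beta-r/\bar x$. Then $F_\gamma(a)=F_\gamma(c)$ and $F_\beta'(u)=F_\gamma'(u)+re^{-u}/\bar x$. Lemma~\ref{lem:loewner} and the bounds on $\bar x$ give $F_\beta'(a)>r$ and $F_\beta'(a)+F_\beta'(c)>2r$. Therefore
\[
 M\ge\cL_{F_\beta}=F_\beta'(a)\sigma^2+2\big(r-F_\beta'(a)\big)\sigma Y+\big(F_\beta'(a)+F_\beta'(c)-2r\big)Y^2>0 .
\]

\paragraph{Case 3: $X>0$ and $Y\ge0$.}
The coefficient of $X^2$ in $M$ is positive because $F_\beta'(a)>r$. That of $Y^2$ is positive by Case~1. That of $XY$ is nonnegative by~\eqref{eq:M} and~\eqref{eq:feasible}. So $M>0$ here as well.\qed

\subsection{Proof of Proposition~\ref{prop:boundary}}\label{sec:boundary}

Let $\Lambda$ equal $r+1$ with probability $B$ and $r$ otherwise. Then
\[
 \Psi_\OS=h(a)+h(c)+S\ln\delta+a\ln\E[e^{-\Lambda c}].
\]
With $Z\triangleq\Lambda c$ and $v\triangleq\ln(\delta/c)$, the critical point equations are
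\[
 \E[e^{-Z}]=a/\delta,\qquad \E[Ze^{-Z}]=ve^{-v}.
\]
At such a point, $\partial_a^2\Psi_\OS=-1/a$ and $ac\det\nabla^2\Psi_\OS=1-e^v\,\E[Z^2e^{-Z}]$. It suffices to prove $\E[Z^2e^{-Z}]<e^{-v}$.

The second equation gives $v>0$. Let $f(u)=-u\ln u$. Jensen's inequality gives $f(e^{-v})=\E[f(e^{-Z})]\le f(a/\delta)$. Since $a/\delta<e^{-v}$ and $f$ is strictly increasing on $(0,1/e]$, we must have $v<1$. Let $\bar v>1$ solve $\bar ve^{-\bar v}=ve^{-v}$. The logarithmic mean of $v$ and $\bar v$ equals $1$ and exceeds their geometric mean, so $v\bar v<1$.

Put $\lambda=\bar v(\bar v-2)/(\bar v-1)$ and $\varphi(u)=u(u-\lambda)e^{-u}$. Then
\[
 \varphi'(u)=-(u-\bar v)\Big(u-\frac{\bar v-2}{\bar v-1}\Big)e^{-u},
 \qquad \varphi(\bar v)=\frac{\bar v^2e^{-\bar v}}{\bar v-1}>0=\varphi(0).
\]
As $(\bar v-2)/(\bar v-1)<1<\bar v$, the maximum of $\varphi$ on $[0,\infty)$ is at $\bar v$. Hence
\[
 \E[Z^2e^{-Z}]\le\varphi(\bar v)+\lambda ve^{-v}=v\bar v\,e^{-v}<e^{-v},
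\]
which completes the proof.\qed

\section{Analysis for the dominance regimes}\label{sec:regimes}

By Theorem~\ref{thm:valley}, it remains to find the sign of $J_\OS-J_\TS=\delta(\eta_\TS-\eta_\OS)$. Let $D\triangleq\Psi_\OS-\Psi_\TS$. Since $1-B\theta<(1-b\theta)^2$,
\begin{equation}\label{eq:Ddiag}
 D(t,t)<0\qquad\text{for all }t>0 .
\end{equation}
We also use a symmetrization inequality: for $a\le c$,
\begin{equation}\label{eq:sym}
 \Psi_\OS(a,c)\le\Psi_\TS(t,t)+z\big(rz-a\,\pi_B(c)\big).
\end{equation}
To prove it, note that $ac=t^2-z^2$, and that $\ell_B(c)\le\ell_B(t)-z\pi_B(c)$ by convexity. It remains to apply the log-sum inequality:
\[
 -a\ln a-c\ln c+a\,\ell_B(t)\le S\ln\frac{1+e^{\ell_B(t)}}{S}=-S\ln t+S\,\ell_b(t).
\]

\subsection{Proof of Theorem~\ref{thm:threshold}}

\paragraph{Part (i).}
For $B=1$, the inequality $\eta_\OS>\eta_\TS$ is~\cite[Theorem~2]{ASY}. For $r=0$, take a maximizer of $\Psi_\OS$ with $a\le c$. Then $J_\OS<\Psi_\TS(t,t)\le J_\TS$, by~\eqref{eq:sym} if $a<c$ and by~\eqref{eq:Ddiag} if $a=c$.

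\paragraph{Part (ii).}
Fix $r>0$ and $B<1$. Define
\[
 W(a,c;p,q)\triangleq ac\big(r+\pi_p(c)+\pi_q(a)\big).
\]
By~\eqref{eq:grad},
\begin{equation}\label{eq:euler}
 a\Psi_a+c\Psi_c=\Psi-S-W .
\end{equation}
We need two lemmas. The first is proved in Appendix~\ref{app:regimes}, and the second in Section~\ref{sec:slice}.

\begin{lemma}\label{lem:D}
Suppose $0<a\le c$ and $D(a,c)\ge0$. Then $a<c$ and $\pi_B(c)<\pi_b(a)+\pi_b(c)$. Moreover, $D(a',c')>0$ whenever $0<a'<a$ and $c'>c$.
\end{lemma}

\begin{lemma}\label{lem:slice}
Fix $S>0$. Let $(a,c)$ and $(a',c')$ maximize $\Psi_\OS$ and $\Psi_\TS$, respectively, among points whose coordinates sum to $S$. If the two maxima are equal, then $W_\OS(a,c)<W_\TS(a',c')$.
\end{lemma}

We also use two standard facts. The first is Danskin's theorem~\cite{Danskin}: each one-sided derivative of the maximum of a compact, continuously differentiable family equals the derivative of some maximizing member. The second concerns a continuous function $f$ whose left and right derivatives are positive at each of its zeros. For such a function,
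\begin{equation}\label{eq:cross}
 f(u_0)\ge0\quad\Longrightarrow\quad f(u)>0\ \text{ for all }u>u_0 .
\end{equation}

\paragraph{Step 1: one crossing in $S$.}
Let
\[
 \Delta(S)\triangleq\max_{\rho\in[0,1]}\frac{\Psi_\OS(\rho S,(1-\rho)S)}{S}-\max_{\rho\in[0,1]}\frac{\Psi_\TS(\rho S,(1-\rho)S)}{S}.
\]
By~\eqref{eq:euler}, the derivative of $\Psi(\rho S,(1-\rho)S)/S$ in $S$ is $-(S+W)/S^2$. So each one-sided derivative of $\Delta$ has the form $(W_\TS-W_\OS)/S^2$, evaluated at some pair of maximizers. By Lemma~\ref{lem:slice}, it is positive at each zero of $\Delta$. Thus $\Delta$ satisfies~\eqref{eq:cross}.

\paragraph{Step 2: one crossing in $\delta$.}
Suppose $J_\OS=J_\TS$ at some $\delta$. Take any global maximizers of $\Psi_\OS$ and $\Psi_\TS$, with coordinate sums $S$ and $S'$. Then $\Delta(S)\ge0\ge\Delta(S')$, so $S\ge S'$ by Step~1. At a global maximizer,~\eqref{eq:euler} gives $J=S+W$. If $S=S'$, the two values of $W$ would be equal, contrary to Lemma~\ref{lem:slice}. Hence $S>S'$.

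At fixed $r$, the derivative of $\Psi$ with respect to $\ln\delta$ is $a+c$. So $J_\OS-J_\TS$ has positive one-sided derivatives at each of its zeros, and it satisfies~\eqref{eq:cross} as a function of $\delta$. It remains to show that it takes both signs.

\paragraph{Step 3: thin markets.}
As $\delta\to0$, a maximizer of $\Psi_\OS$ has $a\le c$, and $a,c=\delta+O(\delta^2)$ by~\eqref{eq:grad}. Since $\pi_p(u)=p-p(1-p)u+O(u^2)$,
\[
 \pi_b(a)+\pi_b(c)-\pi_B(c)=-2b^2\delta+O(\delta^2)<0 .
\]
Lemma~\ref{lem:D} gives $D(a,c)<0$, and hence $J_\OS<J_\TS$.

\paragraph{Step 4: thick markets.}
Under the one-sided allocation, a regular supply node is isolated with limiting probability $e^{-r\delta}$. So $1-\eta_\OS\ge(1-B)e^{-r\delta}$.

Now let $(a,c)=(\delta A,\delta A')$ maximize $\Psi_\TS$, with $A\le A'$. Since $\Psi_a=0$ there,
\[
 J_\TS=\Psi-a\Psi_a=a+\delta h(A')+c\big(\ell_b(a)+a\pi_b(a)\big).
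\]
The last bracket is nonpositive by convexity of $\ell_b$, and $h\le1$. Together with~\eqref{eq:grad}, this gives
\[
 0\le1-\eta_\TS\le A+h(A')-1\le A,\qquad A\le\exp\big(-\delta A'(r+\pi_b(a))\big).
\]
Let $\delta\to\infty$. From $A\le e^{-r\delta A}$ we get $A\to0$. Then $h(A')\to1$, so $A'\to1$. Hence $a\le\delta e^{-r\delta A'}\to0$ and $\pi_b(a)\to b$. Therefore $1-\eta_\TS\le e^{-(r+b-o(1))\delta}$, and $\eta_\TS>\eta_\OS$ for large $\delta$.\qed

\subsubsection{Proof of Lemma~\ref{lem:slice}}\label{sec:slice}

Both maximizers have positive coordinates, because $h'(0+)=\infty$. By the strict form of~\eqref{eq:swap}, $a\le c$. By symmetry we may assume $a'\le c'$. Write $(a,c)=(t-z,t+z)$ and $(a',c')=(t-z',t+z')$, and set
\[
 \xi\triangleq a\,\pi_B(c),\qquad \Sigma(u)\triangleq\pi_b(t-u)+\pi_b(t+u).
\]
Then
\begin{equation}\label{eq:Wdiff}
 W_\TS(a',c')-W_\OS(a,c)=r(z^2-z'^2)+a'c'\,\Sigma(z')-c\,\xi .
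\end{equation}
Equality of the maxima implies $D(a,c)\ge0\ge D(a',c')$ and $\Psi_\OS(a,c)\ge\Psi_\TS(t,t)$. So Lemma~\ref{lem:D} and~\eqref{eq:sym} give
\begin{equation}\label{eq:three}
 z>0,\qquad 0\le z'\le z,\qquad \xi<a\,\Sigma(z),\qquad \xi\le rz .
\end{equation}
The following lemma is proved in Appendix~\ref{app:regimes}.

\begin{lemma}\label{lem:Sigma}
The function $(t^2-u^2)\Sigma(u)$ is quasi-concave on $[0,t)$. If $t\le2$, then $(t-u)\Sigma(u)$ is non-increasing on $[0,t)$.
\end{lemma}

Suppose first that $t\le2$. Then $a'\Sigma(z')\ge a\Sigma(z)>\xi$. Hence~\eqref{eq:Wdiff} is strictly larger than
\[
 r(z^2-z'^2)-(c-c')\xi=(z-z')\big(r(z+z')-\xi\big)\ge0 .
\]

Suppose now that $t>2$. The first-order condition $\partial_a\Psi_\OS=\partial_c\Psi_\OS$ reads $\ln(a/c)=\ell_B(c)+\xi-2rz$. By~\eqref{eq:three}, this gives $a<c\,(1-B\theta_c)$, that is, $\xi<Bce^{-c}$. Since $u^2e^{-u}$ decreases on $[2,\infty)$,
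\[
 c\,\xi<Bc^2e^{-c}\le Bt^2e^{-t}\le t^2\,\Sigma(0).
\]
By~\eqref{eq:three}, also $c\,\xi<(t^2-z^2)\Sigma(z)$. Quasi-concavity now gives $c\,\xi<a'c'\Sigma(z')$, so~\eqref{eq:Wdiff} is positive.\qed

\subsection{Proof of Theorem~\ref{thm:premium}}

By~\cite[Propositions~3 and~4]{ASY}, as $\alpha_f\to\infty$,
\[
 1-\eta_\OS\to\max_{v\in(0,1]}\Phi_\OS(v),\qquad 1-\eta_\TS\to\max\Big\{0,\max_{v\in(0,1]}\Phi_\TS(v)\Big\},
\]
where
\[
 \Phi_\OS(v)=(1-B)e^{-2\alpha v}+h(v)-1,\qquad \Phi_\TS(v)=(1-b)\big[e^{-2\alpha(1-b)v}+h(v)\big]-1 .
\]
Since $\Phi_\OS(1)>0$, it suffices to show $\max\Phi_\TS<\max\Phi_\OS$. We use the identity
\begin{equation}\label{eq:legendre}
 e^{-\lambda}=\max_{u>0}\{h(u)-\lambda u\},\qquad\text{with the maximum at }u=e^{-\lambda}.
\end{equation}
Let $v$ maximize $\Phi_\TS$, and let $v_1\le v_2$ be the numbers $v$ and $e^{-2\alpha(1-b)v}$ in increasing order. Since $h$ is increasing on $(0,1]$ and $(1-b)^2>1-B$,
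\begin{align*}
 1+\Phi_\TS(v)&=(1-b)\big(h(v_1)+h(v_2)\big)-2\alpha(1-b)^2v_1v_2\\
 &<(1-B)\big(h(v_1)-2\alpha v_1v_2\big)+h(v_2)\ \le\ 1+\Phi_\OS(v_2).
\end{align*}
This proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:small}}

Let $\delta_0=t_re^{rt_r}$. Since $rt_r<1$, we have $r\delta_0<e$. Fix any $\delta$ with $r\delta<e$. At $p=q=0$, maximizing $\Psi$ over $a$ leaves $\delta e^{-rc}+h(c)+c\ln\delta$, whose second derivative is at most $(r\delta/e-1)/c<0$. So the maximizer of $\Psi$ is unique and nondegenerate. By the implicit function theorem, $J$ extends to a symmetric analytic function near $(0,0)$. Hence
\begin{equation}\label{eq:taylor}
 J_\OS-J_\TS=\frac{B^2}{8}\,\Theta(B)+O(B^4),\qquad \Theta(B)\triangleq\partial_s^2J(b+s,b-s)\big|_{s=0}.
\end{equation}

For small $B$, the maximizer at $s=0$ is $(t,t)$, where $t=t(B)$ solves~\eqref{eq:diag}. In the coordinates $(S,d,s)$, the function $\Psi$ is invariant under $(d,s)\mapsto(-d,-s)$. So $\Psi_{Sd}=\Psi_{Ss}=0$ at this point, and
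\[
 \Theta=\Psi_{ss}-\frac{\Psi_{ds}^2}{\Psi_{dd}}
 =\frac{\Psi_{ss}}{\Psi_{dd}}\Big(\Psi_{dd}-\frac{\Psi_{ds}^2}{\Psi_{ss}}\Big)
 =\frac{\Psi_{ss}}{\Psi_{dd}}\,\partial_d^2K .
\]
Both $\Psi_{ss}$ and $\Psi_{dd}$ are negative. Taking $(X,Y)=(-\frac12,\frac12)$ in~\eqref{eq:M}, we see that $\Theta(B)$ is a positive analytic multiple of $r-R(B)$, where
\[
 R(B)\triangleq F_\beta'(t)=F_0'(t)+\frac{2(1-B)\,t\,m(t)}{2-B\theta(t)},\qquad t=t(B).
\]
Since $F_0'=2m-tm(1+m)$, we have $R(0)=\varrho(t(0))$. By~\eqref{eq:diag}, $t(0)e^{rt(0)}=\delta$.

\paragraph{Part (i).}
As $\varrho$ is decreasing, $\Theta(0)$ has the sign of $\delta-\delta_0$. So for any fixed $\delta\ne\delta_0$ near $\delta_0$, the difference~\eqref{eq:taylor} has that sign for all small $B$. Theorem~\ref{thm:threshold} then gives $\delta_c(r,B)\to\delta_0$.

\paragraph{Part (ii).}
Take $\delta=\delta_0$, so that $\Theta(0)=0$ and $t(0)=t_r$. Differentiating~\eqref{eq:diag} and $R$ at $B=0$ gives
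\[
 t'(0)=-\frac{\theta(t_r)+t_re^{-t_r}}{2(1/t_r+r)},\qquad
 R'(0)=\varrho'(t_r)\,t'(0)-t_r\,m(t_r)\Big(1-\frac{\theta(t_r)}2\Big).
\]
As $r\to\infty$, we have $t_r\to0$, $rt_r\to1$, $\varrho'(t_r)\sim-t_r^{-2}$ and $t'(0)\sim-t_r^2/2$. So $R'(0)\to-1/2$.

Fix $r$ so large that $R'(0)<0$. Then $\Theta'(0)>0$, and~\eqref{eq:taylor} gives $J_\OS>J_\TS$ at some small budget $B_2$. By continuity, this inequality persists for some $\delta$ slightly below $\delta_0$. For that $\delta$, part~(i) provides a budget $B_1<B_2$ with $J_\OS<J_\TS$. At budget $1$, Theorem~\ref{thm:threshold}(i) applies.\qed

\appendix

\section{Table of Notation}

\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Notation}&\textbf{Description}\\ \hline
$p,\ q,\ B,\ b$&Flexible fractions, the budget $p+q$, and $B/2$\\
$\delta,\ r$&Thickness $\alpha_f-\alpha$ and shape $2\alpha/\delta$\\
$\Psi,\ J$&Two-variable objective and its maximum $\delta(2-\eta)$\\
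$S,\ d,\ t,\ z$&$a+c$, $c-a$, $S/2$, $d/2$\\
$x,\ y,\ k,\ w$&$e^{-a}$, $e^{-c}$, $e^{-t}$, $\sinh(z)/z$\\
$V,\ K$&Maximum of $\Psi$ over feasible splits and over relaxed splits\\
$\cL_F$&Loewner form of $F$ at the points $a$ and $c$\\
$D,\ W$&$\Psi_\OS-\Psi_\TS$ and $ac(r+\pi_p(c)+\pi_q(a))$\\ \hline
\end{tabular}
\end{center}

\section{Supplementary proofs for Section~\ref{sec:split}}\label{app:split}

\subsection{Proof of Proposition~\ref{prop:formula}}\label{app:formula}

Let $P=(1-p,p)$, $Q=(1-q,q)$ and $M_j=\sum_iC_{ij}P_i$. In the variables $v_j=e^{-M_jt_j}$, Theorem~1 and Corollary~1 of~\cite{ASY} state that
\[
 2-\eta(p,q)=\max_{v_j\in[e^{-M_j},1]}\ \sum_iP_i\exp\Big(-\sum_jC_{ij}Q_jv_j\Big)+\sum_jQ_jh(v_j).
\]
The derivative in $v_j$ lies between $Q_j(-\ln v_j-M_j)$ and $-Q_j\ln v_j$. So the maximum is unchanged if $v_j$ ranges over $(0,\infty)$. By~\eqref{eq:legendre},
\[
 2-\eta(p,q)=\max_{u_i,v_j>0}\ \sum_iP_ih(u_i)+\sum_jQ_jh(v_j)-\sum_{i,j}C_{ij}P_iQ_ju_iv_j .
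\]
Put $A=\sum_iP_iu_i$, $A'=\sum_jQ_jv_j$, $\rho=P_2u_2/A$ and $\rho'=Q_2v_2/A'$. With $\mathrm{KL}$ the relative entropy between Bernoulli laws, the objective equals
\[
 h(A)+h(A')-A\,\mathrm{KL}(\rho\|p)-A'\,\mathrm{KL}(\rho'\|q)-\delta AA'(r+\rho+\rho').
\]
The Gibbs variational principle gives $\max_\rho\{-\mathrm{KL}(\rho\|p)-u\rho\}=\ell_p(u)$. Maximize over $\rho$ and $\rho'$, set $(a,c)=(\delta A,\delta A')$, and multiply by $\delta$.\qed

\subsection{Proof of Lemma~\ref{lem:loewner}}

Let $\omega$ be the positive measure with density $1/(1-v)$ on $v<0$ and density $(1-\kappa)/v$ on $v>1$. For $\lambda\in(0,1)$, partial fractions give
\[
 \psi(\lambda)\triangleq\frac{F(-\ln\lambda)}{\lambda}
 =(1-\kappa)\frac{\ln(1-\lambda)}{\lambda}-\frac{\ln\lambda}{1-\lambda}-\gamma
 =\int\frac{\omega(\diff v)}{\lambda-v}-\gamma .
\]
Let $Z_\lambda(v)=\lambda/(\lambda-v)$. Using $F(a)=F(c)$, we find
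\[
 \int Z_x^2\,\diff\omega=-x^2\psi'(x)=F'(a)+F(c),\qquad
 \int Z_xZ_y\,\diff\omega=xy\,\frac{\psi(y)-\psi(x)}{x-y}=F(c),
\]
and likewise $\int Z_y^2\,\diff\omega=F'(c)+F(c)$. Since $F[a,c]=0$,
\[
 \cL_F+F(c)\sigma^2=\int(XZ_x+YZ_y)^2\,\diff\omega .
\]
This is positive definite, because $Z_x$ and $Z_y$ are linearly independent on $v<0$. The direction $(1,-1)$ gives $F'(a)+F'(c)>0$. Outside $[0,1]$, the functions $Z_x$ and $Z_y$ have the same sign and $|Z_x|>|Z_y|$. So $F'(a)=\int Z_x(Z_x-Z_y)\,\diff\omega>0$.

For the last claim, write $e^uF(u)=(1-\kappa)e^u\ln\theta(u)+u+u\,m(u)-\gamma$. Since $\ln\theta(u)\le-e^{-u}$, we have $(e^u\ln\theta)'\le e^um-1=m=(\ln\theta)'$. Therefore
\[
 F(c)(e^c-e^a)=\big[e^uF(u)\big]_a^c\le d+\big[F(u)+\gamma e^{-u}\big]_a^c=d-\gamma(x-y)\le d .
\]
Finally, $d/(e^c-e^a)=k/w$.\qed

\subsection{Proof of Lemma~\ref{lem:log}}

We have $\theta_c-\theta_a=dkw$ and $m(a)m(c)=k^2/(\theta_a\theta_c)$. The logarithmic mean is at least the geometric mean, so
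\[
 (\ln\theta)[a,c]\le\frac{\theta_c-\theta_a}{d\sqrt{\theta_a\theta_c}}=\bar m\triangleq w\sqrt{m(a)m(c)} .
\]
As $XY\le0$, it suffices to show that $m(a)X^2+2\bar mXY+m(c)Y^2+\Gamma\sigma^2$ is positive semidefinite. Its diagonal entries are positive, and its determinant is nonnegative exactly when
\[
 \Gamma\big(m(a)+m(c)-2\bar m\big)\ge(w^2-1)\,m(a)m(c).
\]
Multiply by $\theta_a\theta_c/(2k)$ and use the definition of $\Gamma$. The condition becomes
\begin{equation}\label{eq:needed}
 \cosh z-k-w\sqrt{\theta_a\theta_c}\ge(w-1)\frac{2+k}{1-k}.
\end{equation}
Now $\theta_a\theta_c=(1-k)^2-2k(\cosh z-1)$, so $\sqrt{\theta_a\theta_c}\le1-k-k(\cosh z-1)/(1-k)$. Since $w\ge1$, the left side of~\eqref{eq:needed} is at least
\[
 \frac{\cosh z-1}{1-k}-(w-1).
\]
Comparing power series gives $\cosh z-1\ge3(w-1)$, and~\eqref{eq:needed} follows.\qed

\subsection{Proof of Lemma~\ref{lem:scalar}}

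Suppose first that $w\le4$. Then
\[
 \frac kw+\Gamma=\frac{3k}{2+k}+k(w-1)\Big(\frac{1-k}{2(2+k)}-\frac1w\Big)\le\frac{3k}{2+k}=\frac3{2e^t+1}.
\]
If $t\le1$, then $g=1-t/2$, and
\[
 (2e^t+1)(1-t/2)>(3+2t+t^2)(1-t/2)=3+(t-t^3)/2\ge3 .
\]
If $t\ge1$, then $g=1/(2t)$, and $2e^t+1-6t\ge7-6\ln3>0$. In both cases $3/(2e^t+1)<g$.

Suppose next that $w>4$. Then $t>z>1$, so $g=1/S$. We have $Sk\le2/e$, $Skw\le2e^{-t}\sinh t<1$ and $\Gamma\le k(w+1)/4$. Hence $S(k/w+\Gamma)\le1/e+1/4<1$.

For the second claim, the bounds $\ln\theta_c\le-e^{-c}$ and $u\coth u\le1+u^2/3$ give
\[
 F_0(c)\le e^{-c}\Big(\frac{c}{\theta_c}-1\Big)\le e^{-c}\Big(\frac c2+\frac{c^2}{12}\Big).
\]
Note that $g$ decreases in $S$, and $S<2c$. If $c\le1$, then $F_0(c)\le7/(12e)<1/2\le g$. If $c\ge1$, then $g\ge1/(2c)$, and it suffices to check that $c^2+c^3/6<e^c$. This holds because
\[
 e^c-c^2-\frac{c^3}6\ge1+c-\frac{c^2}2+\frac{c^4}{24}=c-\frac12+\frac{(c^2-6)^2}{24}>0 .
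\]
The lemma follows.\qed

\section{Supplementary proofs for Section~\ref{sec:regimes}}\label{app:regimes}

Throughout this appendix $B<1$, so $b<1/2$.

\subsection{Proof of Lemma~\ref{lem:D}}

By~\eqref{eq:Ddiag}, $a<c$. Let $\chi\triangleq\pi_B-\pi_b>0$. Then
\begin{equation}\label{eq:Davg}
 \frac{D(a,c)}{ac}=\frac1a\int_0^a\pi_b-\frac1c\int_0^c\chi=\int_0^1\big(\pi_b(va)-\chi(vc)\big)\,\diff v .
\end{equation}
A direct calculation gives
\[
 \frac b{\pi_b(u)}=b+(1-b)e^u,\qquad
 \frac b{\chi(u)}=2b^2e^{-u}+b(3-4b)+(1-b)(1-2b)e^u .
\]
So the last integrand in~\eqref{eq:Davg} has the sign of
\[
 H(v)\triangleq2b^2e^{-vc}+2b(1-2b)-(1-b)e^{va}+(1-b)(1-2b)e^{vc}.
\]
The coefficients, ordered by exponent, change sign twice. By Descartes' rule for exponential sums~\cite[Part~V]{PS}, $H$ has at most two real zeros, counted with multiplicity. One of them is $v=0$, and $H(v)\to\infty$ as $v\to\infty$. If $H(1)\le0$, the second zero is simple and at least $1$. Then $H<0$ on $(0,1)$, which gives $D(a,c)<0$. Hence $H(1)>0$, which is the inequality $\chi(c)<\pi_b(a)$ that we claimed.

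Next, $1/\chi$ is convex and $\chi(c)<\pi_b(a)<b=\chi(0)$. So $\chi$ is decreasing on $[c,\infty)$. Let $\bar\pi=a^{-1}\int_0^a\pi_b$. The average of $\chi$ over $[0,c]$ is at most $\bar\pi$, and $\chi<\pi_b(a)<\bar\pi$ on $[c,c']$. Since $\pi_b$ is decreasing,
\[
 \frac1{c'}\int_0^{c'}\chi<\bar\pi<\frac1{a'}\int_0^{a'}\pi_b .
\]
By~\eqref{eq:Davg}, $D(a',c')>0$.\qed

\subsection{Proof of Lemma~\ref{lem:Sigma}}

Let $T=t+\ln\frac{1-b}{b}>0$. Then $\Sigma(u)=(e^{-T}+\cosh u)/(\cosh T+\cosh u)$. For $u>0$ this gives $(\ln\Sigma)'(u)=u\,U(u)$, where
\[
 U(u)\triangleq\frac{f(u)}{u}\cdot\frac{\sinh T}{\cosh T+\cosh u},\qquad f(u)\triangleq\frac{\sinh u}{e^{-T}+\cosh u}.
\]
We have $f(0)=0$, and $f'(u)=(1+e^{-T}\cosh u)/(e^{-T}+\cosh u)^2$ is decreasing. So $f(u)/u$ is decreasing and less than $1$. Hence $U$ is decreasing, with values in $(0,1)$.

The logarithmic derivative of $(t^2-u^2)\Sigma(u)$ is $u\,[U(u)-2/(t^2-u^2)]$. The bracket is decreasing, so the function is quasi-concave. The logarithmic derivative of $(t-u)\Sigma(u)$ is at most $u-1/(t-u)$. This is nonpositive for $t\le2$, because $u(t-u)\le t^2/4\le1$.\qed

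\end{document}
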